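# Complete classification of ground states for trapped Bose-Fermi mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global energy minima of a trapped boson-fermion mixture at zero temperature, using the Thomas-Fermi approximation for bosons and the local-density approximation for fermions. For any repulsion and any particle numbers, we prove that the ground state in proportional or harmonic traps is unique. For proportional traps we find exactly fifteen generic sequences of shells, ten of them discontinuous, and give analytic conditions for each. We also decide which of the known continuous profiles are ground states. Finally, we classify the topology of the condensate in arbitrary harmonic traps. In concentric traps it is a ball, two balls, a ring or a hollow shell. In displaced traps its components, tunnels and cavities are counted by the zeros of one explicit function.

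## 1. Introduction

Repulsion between a Bose-Einstein condensate and a Fermi sea can drive the two apart, and this separation has been observed in a trap [1]. The analytic classification of density profiles by Ufrecht, Meister, Roura and Schleich [2] is, however, restricted to continuous densities, local minima, given chemical potentials and proportional trapping potentials. In this paper we remove these four restrictions.

### 1.1. Mixing and demixing in a trap

Mølmer [3] found that the fermions may form a core, an outer shell, or both. Later numerical work [4–6] produced many more shapes, including bosonic tori and sandwiches. Several of these are metastable, and the outcome of a computation can depend on its initial guess [6].

The homogeneous mixture was solved by Viverit, Pethick and Smith [7]. They showed that a pure Fermi gas can coexist with a mixed phase or with a pure condensate, and that no other coexistence occurs. Phase diagrams in the plane of chemical potentials appear in [8, 9]. Kim and Chien [9] obtained typical trap profiles numerically by following straight lines through this plane, including a line that crosses the phase boundary twice. For two condensates, Thomas-Fermi minimizers with domain walls were analyzed in [10, 11].

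Ufrecht et al. [2] obtained eight continuous scenarios for repulsive interaction and proved their stability against small changes of the densities. They left open the discontinuous profiles and the relation between chemical potentials and particle numbers. To our knowledge, no exhaustive list of the trapped ground states has been given since.

### 1.2. Methodology

We minimize the grand-canonical energy globally at each point of space. The main observation is that the chemical potentials at which bosons are present form a **convex** region. A straight line meets such a region in a single interval, which leads to a finite list of profiles for proportional traps. For harmonic traps, convexity turns the condensate into the solution set of a family of quadratic inequalities, whose topology can be computed.

The model neglects the energy of interfaces, which can change the shape of a small cloud. We show that our profiles are the limits of the ground states with bosonic kinetic energy as this energy is scaled to zero.

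### 1.3. Overview

In Sec. 2 we prove convexity and construct the ground state at fixed particle numbers. Sec. 3 contains the classification for proportional traps, and Sec. 4 treats arbitrary harmonic traps. The longer calculations are collected in three appendices.

## 2. Global minima of the energy

In this section we solve the minimization first at a single point and then for the whole cloud.

### 2.1. Energy functional

We use the functional of [2],

$$E=\int d^3r\left(\frac{g_B}{2}n_B^2+\frac{\kappa}{1+\gamma}n_F^{1+\gamma}+g_{BF}n_Bn_F+V_Bn_B+V_Fn_F\right),\tag{2.1}$$

with $g_B,\kappa>0$ and $0<\gamma<1$. Spin-polarized and unitary fermions correspond to $\gamma=2/3$. The potentials are continuous, have minimum zero and tend to infinity at large distances.

For $g_{BF}<0$ there is no global minimum. Indeed, confine all $N_F$ fermions and $N'$ bosons, with $0<N'<2|g_{BF}|N_F/g_B$, to a volume $\omega$. The interaction energy is negative and of order $\omega^{-1}$, while the Fermi energy is only of order $\omega^{-\gamma}$. Thus $E\to-\infty$ as $\omega\to0$. From now on $g_{BF}>0$.

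We introduce the units

$$n_0=\left(\frac{g_B\kappa}{g_{BF}^2}\right)^{\frac1{1-\gamma}},\qquad \epsilon_B=g_{BF}n_0,\qquad \epsilon_F=\kappa n_0^\gamma,$$

the densities $b=g_Bn_B/\epsilon_B$ and $f=n_F/n_0$, and the local chemical potentials

$$x=\frac{\mu_B-V_B}{\epsilon_B}=x_0-U_B,\qquad y=\frac{\mu_F-V_F}{\epsilon_F}=y_0-U_F .$$

Here $x_0=\mu_B/\epsilon_B$ and $y_0=\mu_F/\epsilon_F$. In units of $n_0\epsilon_F$, the grand-canonical energy density is $e(b,f)-xb-yf$, where

$$e(b,f)=\frac{b^2}{2}+bf+\frac{f^{1+\gamma}}{1+\gamma}.$$

### 2.2. Minimization at a single point

The pressure is $P(x,y)=\max_{b,f\ge0}[xb+yf-e(b,f)]$. We abbreviate

$$p=1/\gamma,\qquad n(y)=y_+^p,\qquad \Pi(y)=\frac{y_+^{p+1}}{p+1},\qquad y_+=\max(y,0).$$

At fixed $b$ the best choice is $f=n(y-b)$. It remains to maximize

$$W(b)=xb-\frac{b^2}{2}+\Pi(y-b)=\Pi(y)+b\,[x-G(y,b)],\tag{2.2}$$

where

$$G(y,b)=\frac b2+\int_0^1 n(y-\theta b)\,d\theta .\tag{2.3}$$

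Bosons therefore raise the pressure exactly if $x$ exceeds

$$X(y)=\min_{b\ge0}G(y,b).\tag{2.4}$$

The function $n$ is convex, and its argument in (2.3) is linear in $(y,b)$. Hence $G$ is jointly convex. For $y>0$ it is strictly convex, because two different pairs $(y,b)$ give different positive arguments for almost all small $\theta$. Minimizing over $b$ preserves both properties, so $X$ is convex, and strictly convex for $y>0$.

The minimizer $b_*(y)$ in (2.4) is unique and hence continuous. Consequently $X$ is continuously differentiable, with $X'=\partial_yG(y,b_*)$.

To locate $b_*$ we use $\partial_bG(y,0)=[1-n'(y)]/2$ and, for $b\ge y>0$, $\partial_bG=\tfrac12-\Pi(y)/b^2$. With

$$y_T=\gamma^{\frac{\gamma}{1-\gamma}},\qquad \lambda_E=\frac{1+\gamma}{2\gamma},\qquad y_E=\lambda_E^{\frac{\gamma}{1-\gamma}},$$

we obtain

$$\begin{aligned}
&b_*=0,\quad X=n(y) &&\text{for } y\le y_T,\\
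&0<b_*<y &&\text{for } y_T<y<y_E,\\
&b_*=X=\sqrt{2\Pi(y)} &&\text{for } y\ge y_E .
\end{aligned}\tag{2.5}$$

Appendix A gives the middle part in closed parametric form. At the two junctions,

$$X(y_T)=\gamma y_T,\quad X'(y_T)=1,\qquad X(y_E)=y_E,\quad X'(y_E)=\lambda_E .$$

By convexity, $X(y)<y$ holds exactly for $0<y<y_E$.

We now read off the maximizers of (2.2). For $x<X(y)$ the only one is $b=0$. For $x=X(y)$ they are $0$ and $b_*(y)$.

For $x>X(y)$, a maximizer satisfies $b>0$ and $h(b)=x$, where $h(b)=b+n(y-b)$ and $W'=x-h$. Since $W(b)>W(0)$, the convex function $h$ is below $x$ somewhere in $(0,b)$. Thus $b$ is the largest root of $h=x$, and $h'(b)>0$. This root is $b=x$ if $x\ge y$. If $x<y$, then $b\le x<y$ and fermions are present.

Finally, (2.2) shows that $b\ge b_*(y)$ when $x>X(y)$. As $(x,y)$ approaches the curve $x=X(y)$ from this side, $b$ therefore tends to $b_*$.

> **Result 1.** Bosons are present in the convex region $x>X(y)$. Apart from the vacuum there are three phases:
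>
> - **F:** $x<X(y)$ and $y>0$. Here $b=0$ and $f=y^p$.
> - **M:** $X(y)<x<y$. Here $f$ is the smaller root of $f^\gamma-f=y-x$, and $b=x-f$.
> - **B:** $x>X(y)$ and $x\ge y$. Here $b=x$ and $f=0$.
>
> The maximizer is unique and continuous except on the coexistence curve $x=X(y)$, $y>y_T$.

For $\gamma=2/3$ we have $y_T=4/9$, $y_E=25/16$ and $\lambda_E=5/4$, and the phases agree with [7]. What we need beyond [7] is the convexity.

### 2.3. Fixed particle numbers

We assume that for all $(x_0,y_0)$ the set of positions mapped to the coexistence curve has zero volume. We call this condition (H) and verify it in Secs. 3 and 4.

Let $\mathcal E=E/(n_0\epsilon_F)$ and $\mathcal P(x_0,y_0)=\int P(x,y)\,d^3r$. For any densities with $\int b=M_B$ and $\int f=M_F$,

$$\mathcal E-x_0M_B-y_0M_F+\mathcal P(x_0,y_0)=\int\Delta\,d^3r,\qquad \Delta=P-xb-yf+e(b,f)\ge0 .\tag{2.6}$$

The convex function $P$ vanishes for $x,y\le0$. It has gradient $(b,f)$ wherever the maximizer is unique. By (H) and dominated convergence, $\mathcal P$ is differentiable, and its gradient is the pair of integrals of the densities in Result 1.

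Fix $M_B,M_F>0$. Since $P\ge x_+^2/4+\Pi(y)/2$, the function $\mathcal P-x_0M_B-y_0M_F$ tends to infinity as $|(x_0,y_0)|\to\infty$. At its minimum the gradient vanishes, so there the densities of Result 1 have the prescribed particle numbers.

These densities make $\Delta$ vanish and hence minimize $\mathcal E$. Any other minimizer also has $\Delta=0$ almost everywhere and coincides with them. The chemical potentials are unique too, since $x=b+f$ wherever $b>0$, and $y=f^\gamma+b$ wherever $f>0$.

Now add the kinetic energy $\varepsilon^2\int|\nabla\sqrt b|^2$, and let $(b_\varepsilon,f_\varepsilon)$ be minimizers at the same particle numbers. Smoothed and normalized versions of the above profile serve as trial states. They show that $\mathcal E[b_\varepsilon,f_\varepsilon]\to\min\mathcal E$ as $\varepsilon\to0$, so $\int\Delta\to0$.

Every sequence $\varepsilon\to0$ thus has a subsequence along which $\Delta\to0$ almost everywhere. At almost every position, $\Delta$ is a continuous, coercive function of $(b,f)$ with a single zero. The densities therefore converge almost everywhere. Because their integrals are fixed, Scheffé's lemma gives convergence in $L^1$.

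> **Result 2.** Under (H), there is exactly one ground state for every $N_B,N_F>0$. It is given by Result 1 with uniquely determined $\mu_B,\mu_F$, and it is the $L^1$ limit of the ground states with kinetic energy.

In particular, the ground state has every spatial symmetry common to the two potentials. Symmetry-breaking solutions are excited states of (2.1) or owe their stability to terms beyond it.

## 3. Classification of density configurations

In this section we take $V_B=\alpha_BV$ and $V_F=\alpha_FV$, as in [2]. We assume that $V$ increases strictly from $V(0)=0$ along every ray. Then $(x,y)$ runs along the line

$$x=\lambda y-\sigma,\qquad \lambda=\frac{g_{BF}\,\alpha_B}{g_B\,\alpha_F},\qquad \sigma=\lambda y_0-x_0,\tag{3.1}$$

with $y$ decreasing from $y_0$ as we move outwards. This line meets the strictly convex coexistence curve at most twice, and the level sets of $V$ have zero volume. Hence (H) holds.

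### 3.1. The bosonic shell

Bosons are present where $\phi(y):=\lambda y-X(y)>\sigma$. The concave function $\phi$ tends to $-\infty$ on both sides. Its maximum lies at

$$Y(\lambda)=(X')^{-1}(\lambda)\quad\text{and has the value}\quad L(\lambda)=\lambda Y(\lambda)-X(Y(\lambda)).\tag{3.2}$$

For $\sigma\ge L(\lambda)$ there are no bosons. Otherwise they occupy one interval $y_{\rm out}<y<y_{\rm in}$ of the line, which contains $Y(\lambda)$. By (2.5), each end of this interval is of one of four types.

| Type | Position | Border |
|---|---|---|
| 0 | $y<0$ | B and vacuum, continuous |
| 1 | $0<y<y_T$ | M and F, continuous |
| 2 | $y_T<y<y_E$ | M and F, with a jump |
| 3 | $y>y_E$ | B and F, with a jump |

As in [2] we state strict inequalities only. The omitted equalities form curves in the $(x_0,y_0)$ plane, on which Results 1 and 2 still give the ground state.

The inner end cannot be of type 0, and its type is at least that of the outer end. This leaves nine pairs of types. All nine occur, since any chord of the curve $x=X(y)$ with $y_{\rm in}>0$ defines a line (3.1).

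The points $0$, $y_T$ and $y_E$ lie inside the interval exactly if $\sigma$ is smaller than, respectively,

$$\phi(0)=0,\qquad \sigma_T=\phi(y_T)=(\lambda-\gamma)y_T,\qquad \sigma_E=\phi(y_E)=(\lambda-1)y_E .\tag{3.3}$$

If none of them lies inside, the interval is located by $Y(\lambda)$, that is, by comparing $\lambda$ with $1$ and $\lambda_E$.

It remains to distinguish M from B within the interval. The difference $y-x$ is affine along the line. It is positive at ends of types 1 and 2 and negative at ends of types 0 and 3. The pair of types therefore fixes the sequence of phases on the whole line, and the trap displays the part with $y\le y_0$.

### 3.2. The fifteen shell sequences

We list shells from the center outwards and mark a jump of the densities by a slash. When both species are present, the center is in phase

- F if $x_0<X(y_0)$ and $y_0>Y(\lambda)$,
- M if $X(y_0)<x_0<y_0$,
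- B if $x_0>\max\{X(y_0),y_0\}$.

> **Result 3.** The ground state is given by the following table. With both species present there are exactly fifteen generic sequences, five continuous and ten discontinuous.

| Types (in, out) | Condition | Center F | Center M | Center B |
|---|---|---|---|---|
| (1,0) | $\sigma_T<\sigma<0$ | FMB | MB | no fermions |
| (2,0) | $\sigma_E<\sigma<\min\{0,\sigma_T\}$ | F/MB | MB | no fermions |
| (3,0) | $\sigma<\min\{0,\sigma_E\}$ | F/B | – | no fermions |
| (1,1) | $\lambda<1$, $\max\{0,\sigma_T\}<\sigma<L(\lambda)$ | FMF | MF | – |
| (2,1) | $\max\{0,\sigma_E\}<\sigma<\sigma_T$ | F/MF | MF | – |
| (3,1) | $0<\sigma<\min\{\sigma_T,\sigma_E\}$ | F/BMF | MF | BMF |
| (2,2) | $1<\lambda<\lambda_E$, $\max\{\sigma_T,\sigma_E\}<\sigma<L(\lambda)$ | F/M/F | M/F | – |
| (3,2) | $\sigma_T<\sigma<\sigma_E$ | F/BM/F | M/F | BM/F |
| (3,3) | $\lambda>\lambda_E$, $\sigma_E<\sigma<L(\lambda)$ | F/B/F | – | B/F |

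A dash marks a combination that cannot occur. In every case the condensate is a single ball or shell, and there are at most two jumps.

### 3.3. Shape of the mixed shell

The scheme of [2] also records the slopes of the densities in the mixed region. There we have $f^\gamma-f=(1-\lambda)y+\sigma$, and $h'(b)>0$ means $u:=\gamma f^{\gamma-1}>1$. Differentiating with respect to $v=y_0-y$ gives

$$\frac{df}{dv}=\frac{\lambda-1}{u-1},\qquad \frac{db}{dv}=\frac{1-\lambda u}{u-1}.\tag{3.4}$$

For $\lambda>1$, $f$ increases and $b$ decreases outwards. For $\lambda<1$, $f$ decreases, and $b$ increases as long as $f^\gamma>Y(\lambda)$. In this case $b$ has an off-center maximum inside the mixed shell exactly if

$$Y(\lambda)+\frac{L(\lambda)-\sigma}{1-\lambda}<\min\{y_0,y_{\rm in}\}.\tag{3.5}$$

The left-hand side is the value of $y$ at which $f^\gamma=Y(\lambda)$.

FMB and FMF always have this maximum. Placing the center on either side of it splits MB into two variants. It splits MF into three, when $\lambda>1$ is included.

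For F/MB and F/MF with $\lambda<1$, the criterion reads $y_{\rm in}-b_*(y_{\rm in})>Y(\lambda)$. The left-hand side lies in $(0,y_T)$ by Appendix A, and it tends to $y_T$ and $0$ at the two ends of $(y_T,y_E)$. At fixed $y_{\rm out}$ the criterion therefore holds for $y_{\rm in}$ near $y_T$. It fails for F/MB when $y_{\rm in}$ is near $y_E$. It fails for F/MF when $\lambda\uparrow1$ at fixed $y_{\rm in}$. Thus F/MB has two variants and F/MF has three, again including $\lambda>1$.

All other sequences with a mixed shell require $\lambda>1$. In the finer scheme there are consequently 21 ground-state scenarios: the eight of [2] and thirteen discontinuous ones.

### 3.4. Which continuous profiles are ground states

In the continuous profiles of [2], $b$ is the largest root of $h(b)=x$ wherever it is positive. Where it falls to zero we have $x=n(y)$ and $y\le y_T$, so each edge of the condensate lies on the curve $x=X(y)$.

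If there are two edges, as in scenarios 2.1 and 2.2 of [2], they must be $y_{\rm in}$ and $y_{\rm out}$. These profiles are always ground states.

If there is one edge and $x_0\ge X(y_0)$, concavity of $\phi$ shows that the edge is $y_{\rm out}$ and that the profile is again the one of Result 1. If $x_0<X(y_0)$, the profile contradicts Result 1 near the center. It is then not the ground state for its own particle numbers either, because the profile determines its chemical potentials.

In summary, **the scenarios of classes 1 and 3 in [2] are ground states if and only if $x_0\ge X(y_0)$.** This condition does not follow from those of [2]. For example, $\gamma=2/3$, $\lambda=1/2$, $x_0=1.9$ and $y_0=2$ satisfy the conditions for scenario 1.2, which is MB. But $X(2)>2$ and $\sigma=-0.9<\sigma_E=-25/32$, so the ground state at these chemical potentials is F/B.

### 3.5. Conditions in terms of particle numbers

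For a harmonic $V$, the region $U_F<v$ has volume $Cv^{3/2}$ with a constant $C$. Hence

$$\begin{pmatrix}N_B\\N_F\end{pmatrix}=\frac32Cn_0\int_{-\infty}^{y_0}\begin{pmatrix}g_{BF}\,b/g_B\\ f\end{pmatrix}\sqrt{y_0-y}\;dy ,\tag{3.6}$$

where $b$ and $f$ are evaluated on the line (3.1).

For $\gamma=2/3$ the pure shells contribute elementary integrals. So does the mixed shell when $\lambda=1$. For $\lambda\ne1$ we substitute

$$f=k^3,\qquad y=\frac{k^2-k^3-\sigma}{1-\lambda},\qquad b=y-k^2 .$$

The integrand becomes a polynomial times the square root of a cubic. Thus $N_B$ and $N_F$ are elementary functions plus incomplete elliptic integrals, with algebraic limits. By Result 2 this relation is one-to-one, so it maps each boundary in Result 3 to an explicit parametric curve in the $(N_B,N_F)$ plane.

Moreover, for every $\gamma$, adding bosons or removing fermions strictly lowers $\sigma$. To see this, note that at fixed $\sigma$ both numbers in (3.6) increase strictly with $y_0$. At fixed $y_0$, raising $\sigma$ strictly lowers $N_B$ and does not lower $N_F$, since $b$ grows with $x$ and $f=n(y-b)$. Suppose the new state had $\sigma'\ge\sigma$. If $y_0'>y_0$, it would contain more fermions. If $y_0'\le y_0$, it would contain fewer bosons or be the same state. Each case is a contradiction.

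Consequently, each threshold in (3.3) is crossed at most once when $N_B$ grows at fixed $N_F$.

## 4. Shape of the condensate in arbitrary harmonic traps

We now allow the two harmonic traps to have different frequencies, axes and centers. An affine change of coordinates brings them to the form

$$U_F=|\mathbf r|^2,\qquad U_B=\sum_{i=1}^3\lambda_i(r_i-c_i)^2,\qquad 0<\lambda_1\le\lambda_2\le\lambda_3 .$$

For aligned axes, $\lambda_i=g_{BF}m_B\omega_{B,i}^2/(g_Bm_F\omega_{F,i}^2)$. The vector $\mathbf c$ describes, for instance, a differential gravitational sag.

On a sphere around the origin $y$ is constant, so the coexistence set meets the sphere in a level set of $U_B$. This level set has zero area unless $U_B$ is constant on the sphere, which happens only for proportional traps. Hence (H) always holds.

The condensate occupies the open set $\Omega=\{\mathbf r:x>X(y)\}$, which we assume to be nonempty.

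### 4.1. Concentric traps

For $\mathbf c=0$, Sec. 3 applies along each unit vector $\mathbf d$, with $\lambda(\mathbf d)=\sum_i\lambda_id_i^2$. If $x_0>X(y_0)$, then $\Omega$ is star-shaped.

Otherwise the ray along $\mathbf d$ meets $\Omega$ exactly if

$$\lambda(\mathbf d)<\lambda_*:=\sup_{v>0}\frac{x_0-X(y_0-v)}{v}.$$

It then does so in one interval, whose ends depend continuously on $\mathbf d$. Thus $\Omega$ is homeomorphic to the product of an interval with the set

$$\Big\{\mathbf d\in S^2:\ \sum_i(\lambda_i-\lambda_*)d_i^2<0\Big\}.$$

This set consists of two discs, a band or the whole sphere when one, two or three of the $\lambda_i$ are below $\lambda_*$. By Sec. 3.1, $\lambda_i<\lambda_*$ is equivalent to

$$y_0>Y(\lambda_i)\quad\text{and}\quad \lambda_iy_0-x_0<L(\lambda_i).\tag{4.1}$$

> **Result 4.** In concentric harmonic traps the condensate is a topological ball if $x_0>X(y_0)$. Otherwise it consists of two balls, a solid ring or a hollow shell, according as (4.1) holds for one, two or three axes.

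For distinct $\lambda_i$ all four shapes occur, because $\lambda_*$ takes any prescribed value when $(x_0,y_0)$ lies on the corresponding tangent of the curve, beyond the point of contact. For exactly proportional traps, rings and split clouds are never ground states of (2.1).

### 4.2. Displaced traps

Convexity gives $X(y)=\max_{t\ge0}[ty-L(t)]$, with $L(0)=0$. Therefore $\Omega$ is the set on which

$$q_t(\mathbf r)=U_B(\mathbf r)-x_0+t\,(y_0-|\mathbf r|^2)-L(t)\tag{4.2}$$

is negative for all $t\ge0$. Completing the squares yields

$$q_t(\mathbf r)=\sum_i(\lambda_i-t)\,[r_i-\rho_i(t)]^2+D(t),\qquad \rho_i(t)=\frac{\lambda_ic_i}{\lambda_i-t},\tag{4.3}$$

where

$$D(t)=ty_0-x_0-L(t)+\sum_i\frac{\lambda_ic_i^2\,t}{t-\lambda_i}.\tag{4.4}$$

For $c_i=0$ we set $\rho_i=0$ and omit the corresponding term of $D$. At a pole we set $D=-\infty$, which is the limit from the left.

Let $I_j=(\lambda_j,\lambda_{j+1}]$ for $j=1,2$ and $I_3=(\lambda_3,\infty)$. We define $m_j$ as the number of compact components of $\{t\in I_j:D(t)\ge0\}$. When the zeros of $D$ are simple, $m_j$ is the number of zeros in $I_j$ at which $D$ increases. Appendices B and C prove the following.

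> **Result 5.** Let $\gamma$ be rational. In arbitrary harmonic traps the condensate has $1+m_1$ connected components, $m_2$ tunnels and $m_3$ cavities. That is, its Betti numbers are $(1+m_1,m_2,m_3)$.
>
> For $\gamma=2/3$, each of the conditions $\lambda_1\ge5/4$ and $y_0\le3/2$ implies $m_1+m_2+m_3\le1$. The condensate then has the Betti numbers of one of the four shapes in Result 4.
>
> Without such a condition this conclusion can fail: for $\gamma=2/3$ there are displaced traps in which the condensate has at least three components.

## 5. Conclusion

We have classified the ground states of the functional (2.1), continuous or not, at arbitrary repulsion and particle numbers. The classification rests on the convexity of the region of chemical potentials in which bosons are present.

For proportional traps, this adds thirteen discontinuous scenarios to the eight continuous ones of [2]. It also supplies the condition under which the latter are true ground states. For harmonic traps that are not proportional, it reduces the topology of the condensate to a problem in one variable.

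We have not determined the largest possible value of $m_1+m_2+m_3$ outside the conditions of Result 5. Our example with three components is finely tuned, and we make no claim that it survives the interface energy at realistic particle numbers.

## Appendix A. The coexistence curve

For $y_T<y<y_E$ we have $0<b_*<y$ and $\partial_bG=0$. By (2.3), this means $\int_0^1\theta\, n'(y-\theta b_*)\,d\theta=1/2$. Since $n'$ is increasing, $n'(y-b_*)<1$, that is, $y-b_*<y_T$.

Using $bG=b^2/2+\Pi(y)-\Pi(y-b)$, the same equation gives

$$X=b_*+n(y-b_*),\qquad \tfrac12b_*^2+b_*n(y-b_*)=\Pi(y)-\Pi(y-b_*).$$

Also $X'=[n(y)-n(y-b_*)]/b_*$. We put $b_*=(1-w)y$ with $0<w<1$ and find

$$y^{p-1}=\frac{(p+1)(1-w)^2}{2\,[1-(p+1)w^p+p\,w^{p+1}]},\qquad X=(1-w)y+(wy)^p,\qquad X'=y^{p-1}\frac{1-w^p}{1-w}.\tag{A.1}$$

Conversely, each $w\in(0,1)$ yields a critical point of the convex function $G(y,\cdot)$ and thus a point of the curve. Equation (A.1) also parametrizes $Y(t)=y$ and $L(t)=ty-X$ through $t=X'$.

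For $\gamma=2/3$ we write $w=s^2$ and $Q=2+4s+6s^2+3s^3$. Then

$$\sqrt Y=\frac{5(1+s)^2}{2Q},\qquad t=\frac{5(1+s)(1+s+s^2)}{2Q}\qquad(1\le t\le5/4).\tag{A.2}$$

The first relation is equivalent to Eq. (44) of [7]. Outside this range,

$$Y=\tfrac49t^2,\quad L=\tfrac4{27}t^3\quad(t\le1),\qquad\qquad Y=\tfrac{16}{25}t^4,\quad L=\tfrac{16}{125}t^5\quad(t\ge5/4).$$

## Appendix B. Betti numbers of the condensate

Here we prove the first statement of Result 5. The idea of studying quadratic inequalities through the signature of their linear combinations is due to Agrachev; see [12].

For rational $\gamma$ all sets below are semialgebraic and have finitely many components. We use integer cohomology with compact supports, $H_c^*$, and the following standard facts for locally compact semialgebraic sets [13].

1. A proper continuous surjection with convex fibers induces an isomorphism on $H_c^*$ (Vietoris-Begle).
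2. For closed $A_0\subset A$, the groups $H_c^*(A\setminus A_0)$, $H_c^*(A)$ and $H_c^*(A_0)$ form a long exact sequence.
3. $H_c^*(A\times[0,\infty))=0$. For a compact interval or point $S$, $H_c^*(S\times\mathbb R^k)$ is $\mathbb Z$ in degree $k$ and zero otherwise.
4. For closed $K\subsetneq\mathbb R^3$, $\tilde H_k(\mathbb R^3\setminus K)\cong H_c^{2-k}(K)$ (Alexander duality).

Since $L$ grows faster than linearly, we can choose $t_{\max}>\max\{\lambda_3,X'(y_0)\}$ such that $D<0$ on $[t_{\max},\infty)$. The maximum of $q_t(\mathbf r)$ over $t$ is attained at $X'(y)\le t_{\max}$. We define

$$K=\mathbb R^3\setminus\Omega,\qquad Z=\{(\mathbf r,t)\in\mathbb R^3\times[0,t_{\max}]:q_t(\mathbf r)\ge0\}.$$

The projection $Z\to K$ is proper and onto. Its fibers are intervals because $q_t$ is concave in $t$. Facts 1 and 4 give

$$\tilde H_{j-1}(\Omega)\cong H_c^{3-j}(Z).\tag{B.1}$$

For $t\le\lambda_1$ we have $D(t)=\inf q_t<0$, since $\Omega$ is nonempty. We can therefore partition $[0,t_{\max}]$ into finitely many points and intervals $S$ of three kinds. We write $Z_S$ for the part of $Z$ above $S$.

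*(a) $S$ is a pole of $D$.* Then $q_t$ is affine and nonconstant in one coordinate. Hence $Z_S\cong\mathbb R^2\times[0,\infty)$ and $H_c^*(Z_S)=0$.

*(b) $-\infty<D<0$ on $S$, and each $\lambda_i-t$ has constant sign or vanishes identically there.* After shifting and rescaling the coordinates, (4.3) describes $Z_S$ by

$$|\mathbf u|^2\ge|\mathbf w|^2-D(t).$$

Here $\mathbf u$ collects the coordinates with $\lambda_i>t$, and $\mathbf w$ those with $\lambda_i<t$. The right-hand side is positive. Thus $Z_S$ is empty, or polar coordinates for $\mathbf u$ split off a factor $[0,\infty)$. Again $H_c^*(Z_S)=0$.

*(c) $S$ is a component of $\{t\in I_j:D(t)\ge0\}$.* With $\xi_i=r_i-\rho_i(t)$, the set $Z_S$ is

$$\sum_{i\le j}(t-\lambda_i)\,\xi_i^2\le D(t)+\sum_{i>j}(\lambda_i-t)\,\xi_i^2 .$$

The right-hand side is nonnegative and the coefficients on the left are positive. Forgetting $\xi_1,\dots,\xi_j$ is therefore a proper map onto $S\times\mathbb R^{3-j}$ with convex fibers.

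The component $S$ is either compact or of the form $(\lambda_j,a]$. In the first case $H_c^*(Z_S)$ is $\mathbb Z$ in degree $3-j$. In the second case it vanishes.

Let $Z_0$ be the union of the $Z_S$ over the compact components in (c). These sets are closed and pairwise disjoint. All other pieces have vanishing $H_c^*$, so adding them one at a time along the $t$ axis and using fact 2 gives $H_c^*(Z\setminus Z_0)=0$. Hence

$$H_c^{3-j}(Z)\cong H_c^{3-j}(Z_0)\cong\mathbb Z^{m_j}.$$

Together with (B.1), this proves the claim.

## Appendix C. Number of topological features for $\gamma=2/3$

### C.1. Conditions for at most one feature

Since $L'=Y$, we have $D'(t)=y_0-Y(t)-|\boldsymbol\rho(t)|^2$. For any $t_1<t_2$ that are not poles, (4.4) gives term by term

$$\frac{D(t_2)-D(t_1)}{t_2-t_1}=\frac{D'(t_1)+D'(t_2)}{2}+\frac{|\boldsymbol\rho(t_1)-\boldsymbol\rho(t_2)|^2}{2}+\left[\frac{Y(t_1)+Y(t_2)}{2}-\frac{\int_{t_1}^{t_2}Y\,dt}{t_2-t_1}\right].\tag{C.1}$$

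Identities of this kind are used in optimization to order critical values by their Lagrange multipliers [14, 15].

Suppose $m_1+m_2+m_3\ge2$, and let $t_1<t_2$ be the left ends of two of the counted components. Then $t_k>\lambda_1$, $D(t_k)=0$ and $D'(t_k)\ge0$. The last inequality implies $Y(t_k)\le y_0$. If $Y$ is strictly convex on $[t_1,t_2]$, the right-hand side of (C.1) is positive while the left-hand side is zero, which is impossible.

By Appendix A, $Y$ is strictly convex for $t\ge5/4$. This settles the case $\lambda_1\ge5/4$.

For the case $y_0\le3/2$ we differentiate (A.2). With $R=4+7s+4s^2$,

$$\frac{dt}{ds}=-\frac{5sR}{2Q^2},\qquad Y'(t)=\frac{5(1+s)^3(8+9s+3s^2)}{QR},$$

$$\frac{dY'}{ds}=\frac{15(1+s)^2}{Q^2R^2}\left(8-48s-240s^2-420s^3-365s^4-158s^5-27s^6\right).\tag{C.2}$$

The polynomial in (C.2) is negative for $s\ge2/19$, so $Y'$ increases with $t$ in that range. It also increases for $t<1$, and at $t=1$ it jumps upwards from $8/9$ to $32/9$. At $s=2/19$ we have $\sqrt Y=41895/34172$, so that $Y>3/2$.

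Thus $Y$ is strictly convex on the interval where $Y\le3/2$. This settles the case $y_0\le3/2$.

### C.2. A condensate with at least three components

As $s\downarrow0$, the derivative (C.2) stays positive while $dt/ds\uparrow0$. Hence $Y'(t)\to5$ and $Y''(t)\to-\infty$ as $t\uparrow5/4$.

We take $\lambda_1=1$, $\lambda_2\ge5/4$ and $\mathbf c=(c,0,0)$, and choose $t_1<t_2<5/4$ close to $5/4$. We fix $c$ by requiring $D'(t_1)=D'(t_2)$, which gives

$$c^2=\frac{Y(t_2)-Y(t_1)}{(t_1-1)^{-2}-(t_2-1)^{-2}}\longrightarrow\frac{5}{128}\qquad(t_1\uparrow5/4).$$

We then fix $x_0$ and $y_0$ by requiring $D(t_1)=D(t_2)=0$.

Since $c$ stays bounded, $D'''=-Y''-6c^2/(t-1)^4$ is positive on $[t_1,t_2]$ once $t_1$ is close enough to $5/4$. So $D'$ is strictly convex there, with equal end values and mean zero. It follows that $D'(t_1)=D'(t_2)>0$, and hence $m_1\ge2$.

It remains to check that $\Omega$ is nonempty. The function $D$ has a negative minimum on $[t_1,t_2]$, at an interior point $t_c$. The concave function $t\mapsto q_t(\boldsymbol\rho(t_c))$ has derivative $D'(t_c)=0$ at $t_c$, so its maximum is $D(t_c)<0$. Therefore $\boldsymbol\rho(t_c)\in\Omega$, and by Appendix B the condensate has at least three components.
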